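# THE INCIDENCE DIVISOR WITHOUT RELATIVE FUNDAMENTAL CLASSES

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This note gives a short proof of the theorem of Barlet and Kaddar [BK] on the incidence divisor.

The data are a complex manifold $Z$, an analytic family $(X_s)_{s\in S}$ of closed $n$-cycles in $Z$ with $S$ reduced, and a cycle $Y$ of codimension $n+1$. One wants a natural Cartier divisor $\Sigma_Y$ supported on the set $T$ of those $s$ for which $X_s$ meets $Y$, whatever the singularities of $S$. Barlet and Magnússon [BMg1] obtained one when $Y$ is a local complete intersection and

(C1) the incidence set $\{(s,z): z\in|X_s|\cap|Y|\}$ is proper over $S$ with finite fibres, and $T$ is nowhere dense.

In [BK] the cycle $Y$ is arbitrary, and (C1) is relaxed to

(C2) the same condition, with fibres finite only over a dense subset of $T$.

The proof there rests on Kaddar's relative fundamental class in Deligne cohomology [K], which refines that of Barlet [B2]. It also uses a relative cup product, a relative trace, and a meromorphy criterion on the normalization of $S$. Other methods are known for projective $Z$. Wang [W] and Caibăr and Clemens [CC] use the height pairing, and Ross [Ro] descends a determinant line bundle to the seminormal Chow varieties.

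We keep from [BK] the Deligne complex and the idea of first producing a class in $H^1_T(S,\mathcal O_S^*)$. The rest is replaced by two observations.

- Along an $n$-cycle, the top compactly supported cohomology of the Deligne complex is generated by local forms whose integrals are visibly holomorphic in $s$. This gives a trace that is *determined by its values at the points of $S$*. Every compatibility can then be checked on a single cycle.
- Replacing $(X_s,Y)$ by $(X_s\times Y,\text{diagonal})$, we only need the class of a fixed submanifold. The statements on direct images, inverse images and deformations then take a few lines each.

The first observation comes from Reiffen's vanishing theorem [Re] and the method of cutting classes into local pieces used in [B2] and [BV]; see [K2] for an account. We prove what we need of it. The use of the diagonal is classical, and appears in Mazur's formulation of the problem (see [Ro]).

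Two points in the statement need comment.

*Effectivity.* The introduction of [BK] announces an effective divisor. We show that the local equations are holomorphic on the normalization, and on $S$ itself wherever the incidence is finite. An example shows that they need not be holomorphic at the other points.

*Uniqueness.* The argument of [BK] begins by reducing to smooth $S$, so it determines the pull-back of $\Sigma_Y$ to the normalization. We prove this, and also uniqueness on $S$ itself wherever the incidence is finite. Uniqueness of the local equation at a non-normal point with infinite incidence is not proved here, and the argument of [BK] does not reach it either. Existence and all the compatibilities are proved at every point.

In §1 we construct the trace. In §2 we state the theorem and define $\Sigma_Y$. In §3 we prove the functorial properties, and deduce from them that $\Sigma_Y$ is Cartier and unique. The example is in §4. The Appendix contains two lemmas on currents, in which no parameter space occurs.

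## 1. A trace.

Cycles are closed and effective. Manifolds have pure dimension but need not be connected.

Let $A$ be a closed analytic subset of dimension $\le n$ in a manifold $M$. A relatively compact coordinate polydisc $D\times B$, with coordinates $(t,x)$ and $D\subset\mathbb C^n$, is *adapted* to $A$ if $A$ does not meet $\bar D\times\partial B$.

Let $(X_s)$ be an analytic family. By definition, a polydisc adapted to $|X_{s_0}|$ stays adapted for $s$ near $s_0$, and the fibre $X_s(t)\in\operatorname{Sym}^k B$, counted with multiplicities, is holomorphic in $(s,t)$. We write $|X|\subset S\times M$ for the graph of the family. We use the following basic facts ([B1], [BM]).

- Products of analytic families are analytic.
- The family $(g_*X_s)$ is analytic if $1\times g$ is proper on $|X|$ and $g$ is generically finite on each cycle. This hypothesis is understood whenever we write $g_*X$.
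- An inverse image $g^*X$ of the expected dimension varies continuously, as a current, under small translations of $X$.

For a sheaf $\mathcal G$ on $M$, we write $H^q_c(A,\mathcal G)$ for the compactly supported cohomology of the *sheaf-theoretic* restriction of $\mathcal G$ to $A$. Thus we work with germs along $A$ of objects on $M$.

An *elementary form* is a form
$$h(t,x)\,dt_1\wedge\dots\wedge dt_n\wedge d\bar t_1\wedge\dots\wedge d\bar t_n$$
on an adapted polydisc, where $h$ is smooth, holomorphic in $x$, and zero for $t$ outside a compact subset of $D$. It is $\bar\partial$-closed and its support meets $A$ in a compact set. So it has a class in $H^n_c(A,\Omega^n)$.

**Lemma 1.** *We have $H^q_c(A,\mathbb Z)=0$ for $q>2n$, and $H^q_c(A,\Omega^k)=0$ for $q>n$. The group $H^n_c(A,\Omega^n)$ is generated by elementary forms, whose polydiscs may be taken subordinate to any open cover of $M$.*

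**Proof.** Near a point of $A$, choose generic linear coordinates, so that the projection $z_J$ on any $n$ of them has discrete fibres on $A$. Call an open set $V\subset A$ *small* if it lies in such a chart.

Fix a small $V$ and a set $J$. Let $\mathcal F^q$ be the sheaf of smooth $(0,q)$-forms that involve only the $d\bar z_j$ with $j\in J$, and whose coefficients are holomorphic in the other variables. By the Dolbeault lemma with holomorphic parameters, $\mathcal F^0\to\dots\to\mathcal F^n$ is a resolution of $\mathcal O$.

Since $\tau=z_J|_V$ has discrete fibres, for every sheaf $\mathcal G$ we have
$$H^q_c(V,\mathcal G)=H^q_c(\mathbb C^n,\tau_!\mathcal G).$$
This vanishes for $q>2n$. If $\mathcal G=\mathcal F^k$, it vanishes for $q>0$, because $\tau_!\mathcal F^k$ is a module over the smooth functions. Hence $H^q_c(V,\mathcal O)=0$ for $q>n$, and each class of degree $n$ is represented by a form $h\,d\bar z_J$ with $h\in\Gamma_c(V,\mathcal F^0)$.

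Over a small polydisc of $\mathbb C^n$, the support of $h$ lies in finitely many disjoint adapted polydiscs on which $h$ is defined. These can be taken as small as we like. A partition of unity in $z_J$ therefore writes $h\,dz_J\wedge d\bar z_J$ as a sum of elementary forms. As $\Omega^k$ is free and $\Omega^n=\bigoplus_J\mathcal O\,dz_J$, the lemma holds for $V$.

If $V$ is small and $V'\subset A$ is open, then $V\cap V'$ is small. The exact sequence
$$H^q_c(V)\oplus H^q_c(V')\to H^q_c(V\cup V')\to H^{q+1}_c(V\cap V')$$
gives the lemma for finite unions of small sets, by induction. A direct limit gives it for $A$. ∎

Let $\mathcal D_n$ be the Deligne complex $\operatorname{Cone}(\mathbb Z\to\Omega^{\le n})[-1]$, that is,
$$\mathbb Z\to\mathcal O\to\Omega^1\to\dots\to\Omega^n\qquad\text{in degrees }0,\dots,n+1.$$
Filtering it by degree and applying Lemma 1, we find that
$$H^q_c(A,\mathcal D_n)=0\ \text{ for } q>2n+1,\qquad H^n_c(A,\Omega^n)\to H^{2n+1}_c(A,\mathcal D_n)\ \text{ is onto.}\tag{1}$$

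Suppose that $A=|X|$ for a single $n$-cycle $X$. The complex $\Omega^{\le n}$ is resolved by smooth forms modulo those of holomorphic degree $>n$, and the latter vanish on $X$. By Stokes' formula, integration over $X$ is therefore defined on $H^{2n}_c(A,\Omega^{\le n})$. It takes integer values on $H^{2n}_c(A,\mathbb Z)$. Since $H^{2n+1}_c(A,\mathbb Z)=0$, we obtain a homomorphism
$$e_X:\ H^{2n+1}_c(A,\mathcal D_n)=\frac{H^{2n}_c(A,\Omega^{\le n})}{\operatorname{im}H^{2n}_c(A,\mathbb Z)}\longrightarrow\mathbb C^*,\qquad \varphi\mapsto\exp\Big(2\pi i\int_X\varphi\Big).$$

Now let $(X_s)_{s\in S}$ be an analytic family of $n$-cycles, with projections $\pi:|X|\to S$ and $\mathrm{pr}:|X|\to M$. In the derived category of abelian sheaves on $S$, put
$$E=R\pi_!\,\mathrm{pr}^{-1}\mathcal D_n\,[2n+1].$$
By base change for $R\pi_!$ ([KS], §2.6), the stalk of $\mathcal H^q(E)$ at $s$ is $H_c^{2n+1+q}(|X_s|,\mathcal D_n)$. The *value at $s$* of a morphism $E\to\mathcal O_S^*$ is the composite $\mathcal H^0(E)_s\to\mathcal O^*_{S,s}\to\mathbb C^*$.

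**Proposition 1.** *A morphism $E\to\mathcal O_S^*$ is determined by its values. There is a morphism $\operatorname{tr}:E\to\mathcal O^*_S$ whose value at each $s$ is $e_{X_s}$.*

**Proof.** By (1), $E$ has no cohomology in positive degrees. So a morphism $E\to\mathcal O_S^*$ is the same thing as a map of sheaves $\mathcal H^0(E)\to\mathcal O_S^*$. As $S$ is reduced, this gives the first assertion.

For the second, we must show that $s\mapsto e_{X_s}(\alpha_s)$ is holomorphic for each local section $\alpha$ of $\mathcal H^0(E)$. By (1) and Lemma 1, the germ of $\alpha$ at $s_0$ is a sum of classes of elementary forms. Their polydiscs stay adapted near $s_0$, so these forms define sections of $\mathcal H^0(E)$ whose sum is $\alpha$ near $s_0$. For each of them,
$$\int_{X_s}h\,dt\wedge d\bar t=\int_D\Big(\sum_{x\in X_s(t)}h(t,x)\Big)\,dt\wedge d\bar t .$$
The integrand is continuous in $(s,t)$ and has compact support in $t$. For fixed $t$ it is a holomorphic function of $X_s(t)\in\operatorname{Sym}^kB$, hence of $s$. The integral is thus a locally uniform limit of holomorphic functions on the reduced space $S$, and is holomorphic. ∎

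## 2. The main construction.

Let $Z$ be a manifold of dimension $n+p$, let $(X_s)_{s\in S}$ be an analytic family of $n$-cycles in $Z$, and let $Y$ be a $(p-1)$-cycle. Put
$$I=|X|\cap(S\times|Y|),\qquad T=\pi(I),\qquad R=\{s:\ |X_s|\cap|Y|\text{ is infinite}\}.$$
We call $Y$ an *admissible pole* if the following holds.

**[AP]** *The map $I\to S$ is proper, $T$ is nowhere dense in $S$, and $R$ is nowhere dense in $T$ and has codimension $\ge2$ in each irreducible component of $S$.*

Both $T$ and $R$ are then closed analytic sets. For $S$ of pure dimension, [AP] is just (C2). In general, the last requirement follows from the hypothesis of [BK] that $I$ has the expected dimension, namely $\dim S_i-1$ over each component $S_i$. We denote by $\tilde S$ the normalization of $S$.

**Theorem.** *To each admissible pole $Y$ one can attach a Cartier divisor $\Sigma_Y$ on $S$ with support $T$, whose local equations are holomorphic on $S-R$ and on $\tilde S$, so that:*

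*1) for $Z=\mathbb C$, $Y=\{0\}$ and the tautological family over $\operatorname{Sym}^k\mathbb C$, an equation of $\Sigma_Y$ is the product $s_k$ of the $k$ points;*

*and so that $Y\mapsto\Sigma_Y$ commutes with*

*2) base change,*

*3) localization in $Z$,*

*4) direct images,*

*5) inverse images,*

*6) analytic deformations of the cycle $Y$.*

*Any assignment of Cartier divisors supported in $T$ that satisfies 1)–5) agrees with this one on $S-R$ and on $\tilde S$. In particular it gives the same cycle in $S$, and the same Cartier divisor when $S$ is normal.*

Properties 2)–6) are spelled out in §3.

Let $j$ be the inclusion of $S-T$ in $S$. Since $T$ is nowhere dense, $\mathcal H^0_T(\mathcal O_S^*)=0$, and so
$$H^1_T(S,\mathcal O_S^*)=\Gamma(S,\ j_*j^*\mathcal O_S^*/\mathcal O_S^*).$$
A class in this group is given by local *equations*. These are invertible holomorphic functions off $T$, taken up to units of $\mathcal O_S$. The class is a Cartier divisor exactly when its equations are meromorphic.

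We first treat a closed submanifold $P$ of codimension $n+1$ in a manifold $M$. Its integration current defines a class (Appendix I)
$$[P]\in H^{2n+2}_P(M,\mathcal D_n)=\operatorname{Hom}(\mathbb Z_P,\mathcal D_n[2n+2]).$$
Assume only that $I=|X|\cap(S\times P)$ is proper over $S$, with nowhere dense image $T$. Properness gives a morphism
$$c:\ \mathbb Z_T\longrightarrow R\pi_*\mathbb Z_I=R\pi_!\mathbb Z_I\xrightarrow{\ [P]\ }E[1],$$
and we set
$$\sigma(X,P)=\operatorname{tr}\circ\,c\ \in\ \operatorname{Hom}(\mathbb Z_T,\mathcal O_S^*[1])=H^1_T(S,\mathcal O_S^*).$$

**Proposition 2.**

*(a) The class $\sigma$ commutes with every base change $\lambda:S'\to S$, with $S'$ reduced, for which $\lambda^{-1}(T)$ is nowhere dense.*

*(b) It is unchanged when $M$ is replaced by an open set containing $\mathrm{pr}(I)$.*

*(c) If $g:M\to M'$ is transversal to $P'$, then $\sigma(X,g^{-1}P')=\sigma(g_*X,P')$.*

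*(d) If $g:M\to M'$ maps $P$ isomorphically onto a closed submanifold $P'$, and $(g^*X'_s)$ is an analytic family, then $\sigma(g^*X',P)=\sigma(X',P')$.*

*(e) If $n=0$, the graph $|X|$ is proper over $S$, and $P$ has a reduced equation $w$, then $\prod_{x\in X_s}w(x)$ is an equation of $\sigma(X,P)$.*

**Proof.** In each of (a)–(d) there is a natural morphism between the two complexes $E$ that carries one morphism $c$ to the other. It remains to see that it commutes with the traces. By Proposition 1, this can be checked on values, that is, for a single cycle.

(a) The morphism is the base change isomorphism $\lambda^{-1}E\simeq E'$. Both values at $s'$ are $e_{X_{\lambda(s')}}$.

(b) The morphism is extension by zero, which does not change integrals.

(c) The map $G=1\times g$ is proper from $|X|$ onto $|g_*X|$, so pull-back of forms gives $g^*:E'\to E$. It carries $c'$ to $c$ because $g^*[P']=[g^{-1}P']$ (Lemma 2). The values agree because $\int_{X_s}g^*\varphi=\int_{g_*X_s}\varphi$.

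(d) Here $|g^*X'|=|X'|\times_{M'}M$, so $RG_!\,\mathrm{pr}^{-1}=\mathrm{pr}'^{-1}Rg_!$. The direct image of currents (Appendix I) then gives $g_*:E\to E'$. It carries $c$ to $c'$ because $g_*[P]=[P']$. The values agree by Lemma 3.

(e) The exponential identifies $\mathcal D_0[1]$ with $\mathcal O_M^*$. Under this identification $[P]$ is the class with equation $w$ (Appendix I), and $\operatorname{tr}$ is the norm. ∎

Now let $(X_s)$ and $(Y_s)$ be *two* analytic families in $Z$, of dimensions $n$ and $p-1$. Assume that their incidence set is proper over $S$, with nowhere dense image $T$. With $\Delta_Z\subset Z\times Z$ the diagonal, put
$$\langle X,Y\rangle=\sigma(X\times Y,\Delta_Z)\in H^1_T(S,\mathcal O_S^*).$$
For a fixed admissible pole $Y$, we define
$$\boxed{\Sigma_Y=\langle X,Y\rangle.}$$
We shall see in §3 that its equations are meromorphic.

The bracket satisfies three identities. First, (c) applied to the exchange of the two factors gives $\langle X,Y\rangle=\langle Y,X\rangle$.

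Next, let $f:Z\to W$ have graph $\Gamma_f\subset Z\times W$. Let $X$ be a family in $Z$ and $Y$ a family in $W$, such that $f_*X$ and $f^*Y$ are analytic families. Then
$$\langle X,f^*Y\rangle=\sigma(X\times Y,\Gamma_f)=\langle f_*X,Y\rangle.\tag{2}$$
The first equality is (d) for $1\times f$, which maps $\Delta_Z$ isomorphically onto $\Gamma_f$. The second is (c) for $f\times1$, which is transversal to $\Delta_W$ with preimage $\Gamma_f$.

Finally, for a submanifold $P\subset M$ as above,
$$\langle X,P\rangle=\sigma(X\times P,\Delta_P)=\sigma(X,P),\tag{3}$$
where the middle term is computed in $M\times P$. This is (c) for the inclusion $M\times P\to M\times M$, followed by (d) for the projection $M\times P\to M$.

## 3. Functorial properties.

Property 1) is (e), applied to the equation $z_1-z_2$ of the diagonal of $\mathbb C^2$. We now state and prove the others, as identities in $H^1_T(S,\mathcal O_S^*)$.

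**2) Base change.** Let $\lambda:S'\to S$ be a holomorphic map of reduced spaces, and let $Y$ be admissible for both $(X_s)$ and $(X_{\lambda(s')})$. By (a),
$$\boxed{\lambda^*\Sigma_Y^S=\Sigma_Y^{S'}.}$$

**3) Localization.** Let $U\subset Z$ be open. The set $S_U=\{s:|X_s|\cap|Y|\subset U\}$ is open, by properness. By (a) and (b),
$$\boxed{\Sigma_Y|_{S_U}=\Sigma_{Y|_U}.}$$

**4) Direct images.** Let $f:Z\to W$ be holomorphic, $X$ a family in $Z$ with direct image $f_*X$, and $Y$ a cycle in $W$. Suppose that $f^*Y$ is defined and admissible for $X$. Then $Y$ is admissible for $f_*X$, and by (2),
$$\boxed{\Sigma_{f^*Y}=\Sigma_Y.}$$

**5) Inverse images.** Let $X$ be a family in $W$ such that $(f^*X_s)$ is an analytic family. Let $Y$ be a cycle in $Z$, admissible for $f^*X$, such that $f_*Y$ is defined. Then $f_*Y$ is admissible for $X$, and by (2) and symmetry,
$$\boxed{\Sigma_Y=\Sigma_{f_*Y}.}$$

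In 4) and 5), admissibility passes from $Z$ to $W$ because $1\times f$ maps the first incidence set onto the second. Thus properness and $T$ are preserved, and $R$ can only shrink.

**6) Parameters on $Y$.** Let $(Y_v)_{v\in V}$ be an analytic family of admissible poles, with $V$ reduced, whose incidence set is proper over $S\times V$. Put $\Sigma_{\mathcal Y}=\langle X_s,Y_v\rangle$ on $S\times V$. By (a),
$$\boxed{\Sigma_{\mathcal Y}|_{S\times\{v\}}=\Sigma_{Y_v}.}$$
By (3), $\Sigma_{\mathcal Y}$ is the class attached to the fixed pole $\Delta_Z$ for the family $(X_s\times Y_v)$. This pole is admissible, as one sees slice by slice. Flatness over $V$ is proved at the end of this section.

(Properness over $S\times V$ is implicit in [BK] and cannot be dropped. Take $X_s=\{1/s\}$ and $Y_v=\{1/v\}$ in $\mathbb C$, both empty when the parameter is $0$.)

To finish we need Hartogs' theorem with parameters, in the following form.

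**(H)** *Let $N$ be normal and $V$ reduced. Let $C\subset N\times V$ be a closed analytic set meeting each $N\times\{v\}$ in codimension $\ge2$. Then holomorphic functions on the complement of $C$ extend to $N\times V$.*

Indeed, by normality, the ideal of $C$ at any point contains two functions forming a regular sequence on the slice through that point. By flatness over $V$ they form a regular sequence on $N\times V$. Functions extend across an analytic set whose ideal has depth $\ge2$, by Scheja's theorem ([BS], Ch. II, §3).

Call *rule* any assignment of a class in $H^1_T(S,\mathcal O_S^*)$ to each admissible pole that satisfies 1)–5). The next proposition gives both existence and uniqueness. Its first step is essentially the reduction used in [BMg1] and [BK].

**Proposition 3.** *Let $s_0\notin R$. Near $s_0$, the class given by any rule has a holomorphic equation with zero set $T$. Up to a unit, this equation is the same for all rules.*

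**Proof.** We may suppose that $s_0\in T$. By 2) and 3), we may shrink $S$ around $s_0$ and shrink $Z$ around the finite set $K=|X_{s_0}|\cap|Y|$. All the auxiliary poles below satisfy (C1), so they are admissible.

*Step 1: $|Y|$ is smooth at the points of $K$.* Take disjoint small balls around these points. On each ball, $Y=m\{w_0=\dots=w_n=0\}$ for some coordinates $w$ and some integer $m$. So $Y=g^*\{0\}$, where
$$g=(w_0^m,w_1,\dots,w_n)$$
maps the union of the balls to $\mathbb C^{n+1}$.

For $s$ near $s_0$, the image under $g$ of the part of $|X_s|$ on the boundary spheres avoids a fixed neighbourhood $W$ of $0$. Replace $Z$ by $g^{-1}(W)$. Then $1\times g$ is proper and finite on $|X|$. By 4), we may replace $(X,Y)$ by $(H,\{0\})$, where $H_s=g_*X_s$ is a family of hypersurfaces in $W$.

Shrink $W$ to a polydisc $D\times B$ centred at $0$ and adapted to $|H_{s_0}|$. Let $\ell:B\to W$ be the map $x\mapsto(0,x)$. By 5), we may replace $(H,\{0\})$ by $(\ell^*H,\{0\})$. The family $\ell^*H_s=H_s(0)$ is given by a holomorphic map $\lambda:S\to\operatorname{Sym}^kB$. By 3), 2) and 1), the function $s_k\circ\lambda$ is an equation for every rule. Its zero set is $T$.

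*Step 2: the general case.* Take $Z$ to be a disjoint union of small coordinate balls around the points of $K$. Consider the translated family $(X_s+v)$ over $S\times N$, where $N$ is a much smaller ball around $0$ in $\mathbb C^{n+p}$. Its incidence set with $Y$ is proper and finite over $S\times N$. Let $\mathcal T$ be the image, and let $C\subset\mathcal T$ be the analytic set where $X_s+v$ meets $\operatorname{Sing}|Y|$.

For fixed $s$, these sets consist of differences $y-x$ with $x\in|X_s|$, and $y\in|Y|$ or $y\in\operatorname{Sing}|Y|$ respectively. So $\mathcal T_s$ is a hypersurface in $N$, and $C_s$ has codimension $\ge2$. In particular $\mathcal T-C$ is dense in $\mathcal T$.

Let $F$ and $F'$ be equations near $(s_0,0)$ given by two rules. By Step 1, the functions $F$, $F/F'$ and $F'/F$ extend holomorphically to the complement of $C$, and $F$ vanishes on $\mathcal T-C$. By (H), all three extend across $C$. So $F$ is holomorphic with zero set $\mathcal T$, and $F/F'$ is a unit. Restricting to $v=0$, by 2), proves the proposition. ∎

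**End of the proof of the Theorem.** Let $F$ be a local equation of $\Sigma_Y$. By Proposition 3, it is holomorphic off $R$. The preimage of $R$ in $\tilde S$ has codimension $\ge2$, so $F$ is holomorphic on $\tilde S$. Hence $F$ is meromorphic on $S$, and $\Sigma_Y$ is a Cartier divisor. Its support contains $T-R$, and therefore equals $T$.

If $F'$ comes from another assignment satisfying 1)–5), then $F/F'$ is a unit off $R$, by Proposition 3. It is therefore a unit on $\tilde S$. This is the uniqueness statement.

It remains to complete 6). By the above, $\Sigma_{\mathcal Y}$ is a Cartier divisor. Its equations are holomorphic on $S\times V$ wherever the incidence is finite, and by (H) they are holomorphic on all of $\tilde S\times V$. They vanish identically on no open subset of a slice, so in both cases they define hypersurfaces flat over $V$. The $\Sigma_{Y_v}$ thus form an analytic family of cycles in $\tilde S$ ([B1], Ch. V), and by direct image in $S$. ∎

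**Remark.** For $S$ smooth and $R$ empty, the cycle $\pi_*(X\cdot(S\times Y))$ satisfies 1)–5), by the projection formula. Starting from a smooth $S$, the proof of Proposition 3 uses only smooth parameter spaces. So this cycle equals $\Sigma_Y$ on $\tilde S$ outside codimension two, and $\Sigma_Y$ has the underlying Weil divisor described in [BK].

## 4. Effectivity of the incidence divisor.

We show that the equations of $\Sigma_Y$ need not be holomorphic on $S$ at the points of $R$.

**Example.** Let $Z$ be the rank two vector bundle over $\mathbb C^2\times\mathbb P_1$ obtained by gluing charts $(b,d,\zeta;x,y)$ and $(b,d,\zeta';x',y')$ by
$$\zeta'=1/\zeta,\qquad x'=x/\zeta,\qquad y'=\zeta^2y+(b-d\zeta)x.$$
Let $Y$ be the zero section. Let $S\subset\mathbb C^4$ be the image of
$$(u,c)\longmapsto(a,b,c,d)=(u^2,\ u^3,\ c,\ uc).$$
This map is finite and is an isomorphism off the origin, so it is the normalization of $S$.

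Since $ad=bc$ on $S$, the formulas
$$(x,y)=(a+c\zeta,\ cd),\qquad (x',y')=(a\zeta'+c,\ ab)$$
define a section over $\{(b,d)\}\times\mathbb P_1$. Its image $X_s$ is a smooth curve, and these curves form an analytic family.

The curve $X_s$ misses $Y$ if $u\ne0$. It meets $Y$ in one point if $u=0$ and $c\ne0$, and it lies in $Y$ if $u=c=0$. So $T=\{u=0\}$ and $R=\{0\}$. The set $I$ has pure dimension $1$, which is the expected one, and $Y$ is admissible.

Along $T-R$, Step 1 above with $g=(x,y)$ gives the equation $cd=uc^2$. Therefore an equation of $\Sigma_Y$ at the origin pulls back to $u$ times a unit on $\mathbb C^2$. But a holomorphic function on $S$ is a power series in $u^2,u^3,c,uc$, so its $u$-derivative vanishes at the origin. Hence *no* Cartier divisor on $S$ with this underlying cycle has a holomorphic equation at the origin.

This does not conflict with the effectivity result of [Ro], because $S$ is not seminormal.

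## Appendix

### I. The class of a submanifold.

We use the usual description of Deligne cohomology by currents (compare [J]). Let $\mathcal C^\bullet$ be the complex of currents, graded by degree, and $F^{n+1}$ the subcomplex of those of holomorphic degree $>n$. The quotient $\mathcal C^\bullet/F^{n+1}$ is a soft resolution of $\Omega^{\le n}$. The locally integral currents form a soft resolution $\mathcal I^\bullet$ of $\mathbb Z$ ([FF]; [Ki], §2). So $\mathcal D_n$ is quasi-isomorphic to the complex of soft sheaves
$$\mathcal K_n^q=\mathcal I^q\oplus\mathcal C^{q-1}/F^{n+1},\qquad d(a,b)=(da,\ a-db).$$

Let $P$ be a closed submanifold of codimension $n+1$. Its integration current $\delta_P$ is closed, integral and of type $(n+1,n+1)$. So $(\delta_P,0)$ is a cocycle supported on $P$, and it defines $[P]$. For $n=0$, the Poincaré–Lelong formula shows that $[P]\in H^1_P(M,\mathcal O^*)$ is the class with equation $w$, where $w$ is a reduced equation of $P$. (This fixes the sign convention for equations.)

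Let $g:M\to M'$ be holomorphic, and let $m-n=\dim M-\dim M'$. The direct image of currents is a map of complexes $g_!\mathcal K_m[2m]\to\mathcal K_n[2n]$. It gives
$$g_*:\ Rg_!\mathcal D_m[2m]\longrightarrow\mathcal D_n[2n].$$
If $g$ maps $P$ isomorphically onto a closed submanifold $P'$, then $g_*\delta_P=\delta_{P'}$. Hence $g_*[P]=[P']$.

**Lemma 2.** *If $g$ is transversal to $P'$ and $P=g^{-1}P'$, then $g^*[P']=[P]$.*

**Proof.** The sheaves $\mathcal H^q_P$ of $\mathbb Z$ and of $\mathbb C$ vanish for $q<2n+2$, and those of $\Omega^k$ vanish for $q<n+1$. Since
$$\mathcal D_n\simeq\operatorname{Cone}(\mathbb Z\oplus\Omega^{\ge n+1}\to\mathbb C)[-1],$$
we get $\mathcal H^q_P(\mathcal D_n)=0$ for $q<2n+2$. The assertion is therefore local.

It is clear for a submersion, because currents can then be pulled back. Locally $P'=w^{-1}(0)$ for a submersion $w$ to $\mathbb C^{n+1}$, and $w\circ g$ is a submersion near $P$. So $g^*[P']=g^*w^*[0]=[P]$. ∎

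### II. Projection formula.

**Lemma 3.** *Let $X'$ be an $n$-cycle in $M'$ whose inverse image $X=g^*X'$ has the expected dimension $m$. Then $e_{X'}(g_*\alpha)=e_X(\alpha)$ for every $\alpha\in H^{2m+1}_c(|X|,\mathcal D_m)$.*

**Proof.** By (1) and Lemma 1, we may assume that $\alpha$ is the class of an elementary form whose polydisc is mapped into a coordinate ball $W$ of $M'$. Cut this form off away from $|X|$. We get a smooth $(m,m)$-form $\varphi$ with compact support, which is $\bar\partial$-closed near $|X|=g^{-1}|X'|$.

The current $g_*\varphi$ represents $g_*\alpha$. Smooth forms and currents compute the same group $H^n_c(|X'|\cap W,\Omega^n)$. So near $|X'|$ we can write
$$g_*\varphi=\psi+\bar\partial\beta,$$
where the smooth form $\psi$ and the current $\beta$ have compact support in $W$. It is enough to show that $\int_{X'}\psi=\int_X\varphi$.

Let $\rho_\varepsilon$ be a mollifier. For small $\varepsilon$,
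$$\int_{X'}\psi*\rho_\varepsilon=\int_{X'}(g_*\varphi)*\rho_\varepsilon=\int\rho_\varepsilon(v)\Big(\int_{g^*(X'-v)}\varphi\Big)\,dv .$$
The first equality is Stokes' formula. The second is Fubini's theorem on the inverse image of $X'$ under the submersion $(z,v)\mapsto g(z)+v$, whose slices are the cycles $g^*(X'-v)$. As $\varepsilon\to0$, the left side tends to $\int_{X'}\psi$ and the right side tends to $\int_X\varphi$. ∎
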